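\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand\cH{{\mathcal H}}
\newcommand\cM{{\mathcal M}}
\newcommand\cW{{\mathcal W}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}

\begin{document}

\title{A short proof of convergence to the soliton for the thermalized
Discrete Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hannani and Olla coupled the discrete cubic focusing Schr\"odinger equation on $n$ sites to a heat bath that preserves the mass. They showed that the solution approaches the continuous ground state as $t\to\infty$ and then $n\to\infty$, if the inverse temperature grows faster than $n$. We give a short and elementary proof of this theorem. The limit in time is reduced to a one-line property of the free Schr\"odinger group, and needs no hypoellipticity. The limit in $n$ is reduced to the ratio of the volumes of two balls for the same norm, and needs no large deviation estimates on the sphere.
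\end{abstract}

\section{Introduction}

The cubic focusing Schr\"odinger equation on the circle $\bT=\bR/\bZ$,
\begin{equation}\label{NLS}
 i\partial_t u=-\partial_y^2u-|u|^2u,
\end{equation}
conserves the energy and the mass
\begin{equation}\label{HM}
 \cH(u)=\frac12\int_\bT|u'|^2-\frac14\int_\bT|u|^4,
 \qquad \cM(u)=\int_\bT|u|^2 .
\end{equation}
At fixed mass $m$ the energy has a minimizer $Q_m$, the \emph{soliton}, which is unique up to phase and translation \cite{GLT}. A solution of \eqref{NLS} keeps its excess energy, so it cannot relax to $Q_m$ in $H^1$. Hannani and Olla \cite{HO} discretized the equation on $n$ sites and let a heat bath at inverse temperature $\beta$ act on the phase at each site. Their main result \cite[Theorem 3.2]{HO} is that this dynamics does relax to the soliton, from any initial condition, if first $t\to\infty$ and then $n\to\infty$ with $\beta/n\to\infty$. We reprove it here as Theorem \ref{main}. As in \cite{HO}, we show that the process converges to the Gibbs measure and that this measure concentrates near $Q_m$. We do both steps differently.

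For the first step, \cite{HO} verifies H\"ormander's condition at every point of the sphere of mass $m$, identifies the invariant density, and invokes general results on positivity of transition densities and on mixing. In Section \ref{sec:dyn} we work around a single point, the constant configuration. The nonlinearity and the friction act as real potentials, so a suitable noise path cancels them. What remains is settled by one observation: \emph{a solution of the free discrete Schr\"odinger equation that stays real is constant.} It shows that every configuration can be steered close to the constant one, and also that from there the noise spreads in all directions. These two facts give Doeblin's condition.

The difficulty of the second step is that configurations of bounded energy occupy only a fraction $e^{-2n\ln n+O(n)}$ of the sphere. To reach all $\beta\gg n$, \cite{HO} obtains this factor twice: from above by Fourier analysis, and from below by constructing a special neighborhood of a discrete minimizer. The two bounds are then combined over energy shells. In Section \ref{sec:conc} the factor is never computed. We take as reference measure the radial projection of the uniform law on a discrete $H^1$ ball. A ball of radius $\delta$ fills the fraction $(\delta/R)^{2n}$ of a ball of radius $R$ in any norm on $\bC^n$, so for this measure nearly minimal energy has probability at least $e^{-O(n)}$. Discrete minimizers play no role, and only three simple deterministic facts are needed (Section \ref{sec:energy}). Apart from the result of \cite{GLT} that defines $Q_m$, we use only textbook analysis and probability.

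The general tools are not new. The passage from controllability to mixing in Section \ref{sec:dyn} follows Shirikyan \cite[proof of Theorem 1.1]{Sh}; see also \cite{AKSS}. The closest application is by Nersesyan \cite{Ne}, who treats finite-dimensional Schr\"odinger equations with simple spectrum, a scalar noise and a small nonlinearity. He too linearizes at an eigenvector, and approaches it by decreasing a distance, following \cite{BCMR}. The pathwise solution of the equation is that of Doss \cite{Do} and Sussmann \cite{Su}. The reference measure is, up to radial projection, the cone measure of convex geometry (see e.g.\ \cite{NR}). Lemma \ref{compact} is the usual direct method, used for the same purpose in \cite{GLT,HO}. Our contribution is the short verification of controllability for this model, and the choice of reference measure that removes the entropy estimates.

Gibbs measures for \eqref{NLS} go back to \cite{LRS,Bo}. For their lattice versions in other scaling regimes see \cite{CK,Ch,KR}, and for low temperature concentration near solitons in a continuous model see \cite{PSS}. We know of no earlier proof of Theorem \ref{main} other than the original one.

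\section{Stochastic Dynamics}\label{sec:dyn}

Fix $n\ge2$ and $m,\beta,\gamma>0$. A configuration is a vector $\psi\in\bC^n$ indexed by $x\in\bZ/n\bZ$. Its mass, kinetic energy and potential energy are
\[
 \cM_n(\psi)=\frac1n\sum_x|\psi(x)|^2,\quad
 G_n(\psi)=\frac n2\sum_x|\psi(x)-\psi(x-1)|^2,\quad
 V_n(\psi)=\frac1{4n}\sum_x|\psi(x)|^4,
\]
and $\cH_n=G_n-V_n$. Let $\mu^n$ be the uniform probability on the sphere $S=S^n_m=\{\cM_n=m\}$. The Gibbs measure is the probability
\[
 d\mu^n_\beta=Z^{-1}e^{-\beta\cH_n}\,d\mu^n .
\]

Put $\Delta\psi(x)=n^2(\psi(x+1)-2\psi(x)+\psi(x-1))$. Let $A_n$ be the generator of the Hamiltonian flow $\dot\psi=i(\Delta\psi+|\psi|^2\psi)$, and $\partial_{\theta(x)}$ the generator of the rotation $\psi(x)\mapsto e^{i\theta}\psi(x)$ of one coordinate. The dynamics of \cite{HO} is the diffusion on $S$ generated by
\begin{equation}\label{gen}
 L_n=A_n+\frac\gamma\beta\sum_x e^{\beta\cH_n}\partial_{\theta(x)}e^{-\beta\cH_n}\partial_{\theta(x)} .
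\end{equation}
We let vectors of $\bR^n$ act on $\bC^n$ as diagonal matrices. In Stratonovich form the diffusion is then
\begin{equation}\label{sde}
 d\psi=i\big(\Delta+b(\psi)\big)\psi\,dt+i\psi\circ dW,
 \qquad b(\psi)(x)=|\psi(x)|^2-\gamma\,\partial_{\theta(x)}\cH_n(\psi),
\end{equation}
where $W$ has $n$ independent real Brownian components of variance $2\gamma t/\beta$. Note that $b$ is smooth and \emph{real}. We write $P_t$ for the transition kernel.

The measure $\mu^n_\beta$ is invariant. Indeed, the Hamiltonian flow preserves volume, $\cM_n$ and $\cH_n$, and rotations preserve $\mu^n$, so $\int L_nf\,d\mu^n_\beta=0$ for smooth $f$. As $P_tf$ is smooth too, $\frac d{dt}\int P_tf\,d\mu_\beta^n=\int L_nP_tf\,d\mu_\beta^n=0$.

\begin{theorem}\label{mixing}
There are $C,c>0$, depending on $n,m,\beta,\gamma$, such that
\[
 \|P_t(\psi,\cdot)-\mu^n_\beta\|_{TV}\le Ce^{-ct}
 \qquad\text{for all }\psi\in S,\ t\ge0 .
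\]
In particular $\mu^n_\beta$ is the only invariant probability.
\end{theorem}

We first solve \eqref{sde} path by path. Let $\cW_t$ be the space of continuous $w:[0,t]\to\bR^n$ with $w_0=0$, with the uniform norm. For $\psi\in S$ and $w\in\cW_t$ set $\Phi_t(\psi,w)=e^{iw_t}\phi_t$, where
\begin{equation}\label{ode}
 \dot\phi_s=ie^{-iw_s}\big(\Delta+b(e^{iw_s}\phi_s)\big)e^{iw_s}\phi_s,\qquad \phi_0=\psi .
\end{equation}
This ordinary differential equation conserves the mass, so it has a global solution. By smooth dependence on parameters, $\Phi_t:S\times\cW_t\to S$ is smooth. By the Stratonovich chain rule, $\Phi_t(\psi,W)$ solves \eqref{sde}.

The noise can imitate any real potential. If $v:[0,t]\to\bR^n$ is piecewise continuous and $\dot\psi_s=i(\Delta+v_s)\psi_s$, then
\begin{equation}\label{control}
 \psi_t=\Phi_t(\psi_0,w)\qquad\text{for}\qquad w_s=\int_0^s\big(v_r-b(\psi_r)\big)\,dr ,
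\end{equation}
because $e^{-iw_s}\psi_s$ solves \eqref{ode}. The observation announced in the introduction is
\begin{equation}\label{real}
 e^{it\Delta}z\in\bR^n\ \text{ for all }t\in[0,1]
 \quad\Longrightarrow\quad z\text{ is a real constant vector}.
\end{equation}
Indeed, the value $z$ and the derivative $i\Delta z$ at $t=0$ are both real, which forces $\Delta z=0$. The same holds for $e^{-it\Delta}$.

Let $o=(\sqrt m,\dots,\sqrt m)\in S$. A \emph{cap} is the intersection of $S$ with an open Euclidean ball centered at $o$.

\begin{lemma}\label{reach}
For every cap $O$ there is $T>0$ such that $\inf_{\psi\in S}P_T(\psi,O)>0$.
\end{lemma}

\begin{proof}
Fix $\psi\in S$. Let $K$ be the closure of its orbit under finite products of the unitary matrices $e^{it(\Delta+v)}$, $t>0$, $v\in\bR^n$. The compact set $K$ is stable under these matrices, hence also under $e^{iv}=\lim_{t\downarrow0}e^{it(\Delta+v/t)}$.

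Let $z$ be any point of $K$ nearest to $o$. Its coordinates are real and nonnegative, since otherwise rotating each $z(x)$ to $|z(x)|$ would give a nearer point of $K$. The isometry $e^{it\Delta}$ fixes $o$, so for $t\ge0$ the point $e^{it\Delta}z\in K$ is also nearest, and therefore real. By \eqref{real}, $z=o$.

In view of \eqref{control}, this shows that the open sets
\[
 U_t=\{\psi\in S:\ \Phi_t(\psi,w)\in O\text{ for some }w\in\cW_t\}
\]
cover $S$. They increase with $t$, because a trajectory that has reached $O$ stays there if we continue with $v=0$. By compactness $U_T=S$ for some $T$. Wiener measure charges every nonempty open subset of $\cW_T$, so $P_T(\psi,O)>0$ for all $\psi$. By Fatou's lemma this function of $\psi$ is lower semicontinuous, so it attains its infimum.
\end{proof}

\begin{lemma}\label{spread}
There are a cap $O$ and $c>0$ such that $P_1(\psi,\Gamma)\ge c\,\mu^n(\Gamma)$ for all $\psi\in O$ and all Borel sets $\Gamma\subset O$.
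\end{lemma}

\begin{proof}
Take $\psi_0=o$ and $t=1$ in \eqref{control}. The path $w=w(v)$ depends smoothly on $v\in C([0,1];\bR^n)$. For $v=0$ it is $w^*_s=-s\,b(o)$, and $\Phi_1(o,w^*)=o$. By Duhamel's formula, the derivative of $v\mapsto\Phi_1(o,w(v))$ at $0$ is
\[
 v\longmapsto i\sqrt m\int_0^1e^{i(1-s)\Delta}v_s\,ds .
\]
If $z$ is orthogonal to its range in $\bC^n=\bR^{2n}$, then $\int_0^1\operatorname{Im}(e^{-i(1-s)\Delta}z)\cdot v_s\,ds=0$ for all $v$, and \eqref{real} gives $z\in\bR o$. So the range is the whole tangent space $T_oS$. By the chain rule, $D=D_w\Phi_1(o,w^*)$ maps $\cW_1$ onto $T_oS$.

The rest is a change of variables. Let $F\subset\cW_1$ be the space of polygonal paths with mesh $2^{-k}$; it contains $w^*$. These spaces increase with $k$ and have dense union, so we can fix $k$ such that $D(F)=T_oS$. Choose a linear map $\ell:F\to\bR^r$ such that $(D,\ell):F\to T_oS\times\bR^r$ is bijective. Apply the inverse function theorem, with parameters $(\psi,B)\in S\times\cW_1$ near $(o,0)$, to
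\[
 \Theta_{\psi,B}(\xi)=\big(\Phi_1(\psi,\xi+B),\,\ell\xi\big),\qquad \xi\in F .
\]
It gives a bounded neighborhood $N\subset F$ of $w^*$, a cap $O$, a ball $O'\subset\bR^r$ and $\rho>0$ with the following property. For $\psi\in O$ and $\|B\|_\infty<\rho$, the map $\Theta_{\psi,B}$ is a diffeomorphism from an open subset of $N$ onto $O\times O'$, with uniformly bounded Jacobian.

Now write $W=\xi+B$, where $\xi\in F$ is the polygonal interpolation of $W$. The path $B$ consists of Brownian bridges and is independent of $\xi$, and the Gaussian density of $\xi$ is bounded below on $N$. Hence there is $c'>0$ such that, on the event $\|B\|_\infty<\rho$,
\[
 \bP\big(\Phi_1(\psi,W)\in\Gamma\mid B\big)
 \ge\bP\big(\Theta_{\psi,B}(\xi)\in\Gamma\times O'\mid B\big)\ge c'\mu^n(\Gamma)
\]
for all $\psi\in O$ and $\Gamma\subset O$. That event has positive probability, since $\|B\|_\infty\le2\|W\|_\infty$.
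\end{proof}

\begin{proof}[Proof of Theorem \ref{mixing}]
Take $O$ from Lemma \ref{spread} and then $T$ from Lemma \ref{reach}. By the Markov property there is $\alpha\in(0,1)$ with $P_{T+1}(\psi,\cdot)\ge\alpha\,\mu^n(\,\cdot\mid O)$ for all $\psi\in S$. This is Doeblin's condition: $P_{T+1}$ contracts total variation distances between probabilities by the factor $1-\alpha$. No $P_t$ increases these distances, and $\mu^n_\beta$ is invariant, so the theorem follows.
\end{proof}

\begin{rem}
The lemmas use only that $b$ is real and that $\Delta$ is real symmetric with the constants as its kernel. So the proof also covers the setting of \cite[Section 2]{HO}, with any dimension and any nonlinearity $\pm|\psi|^{p-1}\psi$, $p>1$. There the drift is $C^1$ and $b$ is smooth near $o$, which is enough regularity for both lemmas. Invariance follows by replacing $|\psi|^2$ with $|\psi|^2+a$ in the potential energy and letting $a\downarrow0$.
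\end{rem}

\section{Continuum Limit and Main Result}

\subsection{Preliminaries about the soliton}

We give $H^1=H^1(\bT;\bC)$ the norm $\|u\|_{H^1}^2=\int_\bT(|u|^2+|u'|^2)$. Fix $m>0$ and let
\[
 E_0=\inf\{\cH(u):\ u\in H^1,\ \cM(u)=m\}.
\]

\begin{theorem}[{\cite[Proposition 3.2]{GLT}}]\label{ground}
The number $E_0$ is finite and negative, and is attained at a smooth function $Q_m$. The minimizers are exactly the functions $e^{i\alpha}Q_m(\cdot+y)$ with $\alpha\in\bR$, $y\in\bT$.
\end{theorem}

With the normalization \eqref{HM}, $Q_m$ is constant for $m\le2\pi^2$ and is a rescaled dnoidal function otherwise. We will not use its form. The distance from $u$ to the set of minimizers is
\[
 \|u-Q_m\|_{\tilde H^1}:=\inf_{\alpha\in\bR,\ y\in\bT}\|e^{i\alpha}u(\cdot+y)-Q_m\|_{H^1}.
\]

\subsection{Low temperature limit of the discrete dynamics}

For $\psi\in\bC^n$, let $\bar\psi\in H^1$ be the piecewise linear interpolation of the values $\bar\psi(x/n)=\psi(x)$.

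\begin{theorem}[Hannani--Olla]\label{main}
Fix $m,\gamma>0$, and let $\beta_n>0$ satisfy $\beta_n/n\to\infty$. Let $\mu^n_{\beta_n,t}$ be the law at time $t$ of the process generated by \eqref{gen} with $\beta=\beta_n$, started from an arbitrary point of $S^n_m$. Then for every $\epsilon>0$,
\begin{equation}\label{limit}
 \lim_{n\to\infty}\lim_{t\to\infty}
 \mu^n_{\beta_n,t}\big(\|\bar\psi-Q_m\|_{\tilde H^1}<\epsilon\big)=1 .
\end{equation}
\end{theorem}

The proof also gives a rate. There are $C,\eta,n_0>0$, depending only on $m$ and $\epsilon$, such that the inner limit is at least $1-C^ne^{-\eta\beta_n}$ whenever $\beta_n\ge n\ge n_0$.

\section{Configurations of Low Energy}\label{sec:energy}

Define the discrete $H^1$ norm on $\bC^n$, and the radial projection of $\bC^n\setminus\{0\}$ onto $S^n_m$, by
\[
 \|z\|_n^2=\cM_n(z)+2G_n(z),\qquad \Pi z=\sqrt{m/\cM_n(z)}\;z .
\]
We have $G_n(z)=\frac12\int|\bar z'|^2$ and, by convexity, $\cM(\bar z)\le\cM_n(z)$. Hence $\|\bar z\|_{H^1}\le\|z\|_n$. Since $\cM_n$ and $V_n$ are Riemann sums, along any sequence of $n$ tending to infinity,
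\begin{equation}\label{riemann}
 \bar z_n\to u\text{ uniformly}\quad\Longrightarrow\quad
 \cM_n(z_n)\to\cM(u),\quad V_n(z_n)\to\tfrac14\textstyle\int|u|^4 .
\end{equation}
In particular, $\bar z_n\to u$ in $H^1$ implies $\cH_n(z_n)\to\cH(u)$.

\begin{lemma}\label{coercive}
Every $\psi\in S^n_m$ satisfies $m\le\|\psi\|_n^2\le m+m^2+m^3+4\cH_n(\psi)$.
\end{lemma}

\begin{proof}
The lower bound is clear. Since $\min|\psi|^2\le m$, the Cauchy--Schwarz inequality gives
\[
 \max|\psi|^2\le m+\sum_x\big||\psi(x)|^2-|\psi(x-1)|^2\big|\le m+2\sqrt{2mG_n}.
\]
Thus $4V_n\le m\max|\psi|^2\le m^2+m^3+2G_n$, that is, $2G_n\le m^2+m^3+4\cH_n$.
\end{proof}

\begin{lemma}\label{compact}
For every $\epsilon>0$ there is $\eta>0$ such that, for all large $n$ and all $\psi\in S^n_m$,
\[
 \cH_n(\psi)<E_0+2\eta\quad\Longrightarrow\quad\|\bar\psi-Q_m\|_{\tilde H^1}<\epsilon .
\]
\end{lemma}

\begin{proof}
Otherwise, along some sequence $n\to\infty$, there are $\psi_n\in S^n_m$ with $\limsup\cH_n(\psi_n)\le E_0$ and $\|\bar\psi_n-Q_m\|_{\tilde H^1}\ge\epsilon$. By Lemma \ref{coercive} the $\bar\psi_n$ are bounded in $H^1$, so a subsequence converges to some $u$, weakly in $H^1$ and uniformly. By \eqref{riemann}, $\cM(u)=m$. Hence $\cH(u)\ge E_0$, and
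\[
 \limsup\frac12\int|\bar\psi_n'|^2\le E_0+\frac14\int|u|^4\le\frac12\int|u'|^2 .
\]
Together with weak convergence, this forces $\bar\psi_n\to u$ in $H^1$ and equality throughout. So $u$ is a minimizer, and $\|\bar\psi_n-Q_m\|_{\tilde H^1}\to0$ by Theorem \ref{ground}, a contradiction.
\end{proof}

Let $q_n(x)=Q_m(x/n)$. As $Q_m$ is smooth, $\bar q_n\to Q_m$ in $H^1$ and $\sup_n\|q_n\|_n<\infty$.

\begin{lemma}\label{ball}
For every $\eta>0$ there is $\delta\in(0,1)$ such that, for all large $n$ and all $z\in\bC^n$,
\[
 \|z-q_n\|_n\le\delta\quad\Longrightarrow\quad z\ne0\ \text{ and }\ \cH_n(\Pi z)<E_0+\eta .
\]
\end{lemma}

\begin{proof}
Otherwise, along some sequence $n\to\infty$, the conclusion fails at points $z_n$ with $\|z_n-q_n\|_n\to0$. Then $\bar z_n\to Q_m$ in $H^1$, and $\cM_n(z_n)\to m$ by \eqref{riemann}. So $z_n\neq0$ eventually, $\overline{\Pi z_n}\to Q_m$ in $H^1$, and $\cH_n(\Pi z_n)\to E_0$, a contradiction.
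\end{proof}

\section{Concentration Estimate}\label{sec:conc}

\begin{prop}\label{conc}
For every $\eta>0$ there are $C$ and $n_0$, depending only on $m$ and $\eta$, such that
\[
 \mu^n_\beta(\cH_n\ge E_0+2\eta)\le C^ne^{-\eta\beta}\qquad\text{whenever }\beta\ge n\ge n_0 .
\]
\end{prop}

\begin{proof}
Put $h=\cH_n-E_0$ and $R=1+\sup_n\|q_n\|_n$. Choose $z$ uniformly in the ball $\{\|z\|_n\le R\}$ of $\bC^n=\bR^{2n}$, and let $\nu$ be the law of $\Pi z$. This ball contains the ball of radius $\delta$ from Lemma \ref{ball}, and the ratio of their volumes is $(\delta/R)^{2n}$. So for large $n$,
\begin{equation}\label{ratio}
 \nu(h<\eta)\ge(\delta/R)^{2n}.
\end{equation}

In polar coordinates $z=r\psi$ with $\psi\in S^n_m$, Lebesgue measure is proportional to $r^{2n-1}dr\,d\mu^n(\psi)$, and the large ball is $\{r\le R/\|\psi\|_n\}$. Integrating in $r$ shows that $d\nu$ is proportional to $\|\psi\|_n^{-2n}d\mu^n$. Therefore
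\[
 d\mu^n_\beta=\frac{f\,d\nu}{\int f\,d\nu},\qquad f(\psi)=\|\psi\|_n^{2n}\,e^{-\beta h(\psi)} .
\]

We bound $f$ by Lemma \ref{coercive}. On $\{h<\eta\}$ we have $f\ge m^ne^{-\eta\beta}$. On $\{h\ge2\eta\}$, since $\cH_n<h\le e^h$, we have $\|\psi\|_n^2\le\kappa e^h$ with $\kappa=4+m+m^2+m^3$. On that set, then, $f\le\kappa^ne^{-(\beta-n)h}\le\kappa^ne^{-2\eta(\beta-n)}$. With \eqref{ratio} we obtain
\[
 \mu^n_\beta(h\ge2\eta)
 \le\frac{\kappa^ne^{-2\eta(\beta-n)}}{m^ne^{-\eta\beta}(\delta/R)^{2n}}
 =\Big(\frac{\kappa e^{2\eta}R^2}{m\delta^2}\Big)^ne^{-\eta\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{mixing}, the inner limit in \eqref{limit} exists and equals $\mu^n_{\beta_n}(\|\bar\psi-Q_m\|_{\tilde H^1}<\epsilon)$. Take $\eta$ from Lemma \ref{compact}. For large $n$, that lemma and Proposition \ref{conc} give
\[
 \mu^n_{\beta_n}\big(\|\bar\psi-Q_m\|_{\tilde H^1}\ge\epsilon\big)
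 \le\mu^n_{\beta_n}(\cH_n\ge E_0+2\eta)\le C^ne^{-\eta\beta_n}.
\]
The right side tends to zero because $\beta_n/n\to\infty$.
\end{proof}

\end{document}
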